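# A local Barvinok–Pataki bound for Burer–Monteiro landscapes, valid for every cost matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boumal, Voroninski and Bandeira proved that the rank-$p$ factorization of a smooth semidefinite program with $m$ constraints has no spurious second-order critical points for almost every cost matrix when $p(p+1)/2>m$. Waldspurger and Waters improved the condition to $p(p+3)/2>m$. We strengthen this in two ways. First, the conclusion holds for *every* cost matrix and every constraint map when the right-hand side is generic. For a fixed right-hand side, it holds for generic costs within suitable subspaces. Second, $m$ can be replaced by a local count over a tree decomposition. In particular, rank $k+1$ suffices for treewidth $k$. For diagonal constraints, rank $\lfloor 3k/2\rfloor+1$ suffices for rank-width $k$. Both bounds are sharp for every $k\ge1$.

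## 1. Introduction

Let $\mathbb S^n$ be the space of real symmetric $n\times n$ matrices. Given $C,A_1,\dots,A_m\in\mathbb S^n$, put $\mathcal A(X)_i=\langle A_i,X\rangle$. We consider

$$\min\ \langle C,X\rangle\quad\text{subject to}\quad \mathcal A(X)=b,\ X\succeq0 \tag{SDP}$$

and its Burer–Monteiro factorization

$$\min\ g(Y)=\langle C,YY^\top\rangle\quad\text{over}\quad \mathcal M=\{Y\in\mathbb R^{n\times p}:\mathcal A(YY^\top)=b\}. \tag{P}$$

We call $\mathcal M$ *smooth* if $\dim\operatorname{span}\{A_iY\}$ is constant on a neighbourhood of $\mathcal M$. This is Assumption 1.1 of [BVB], and it makes $\mathcal M$ a submanifold.

A point is *second-order critical* if the Riemannian gradient of $g$ vanishes there and the Riemannian Hessian is positive semidefinite. We call (P) *benign* if $YY^\top$ solves (SDP) for every second-order critical $Y$. Every such $Y$ is then a global minimizer of (P). *Max-Cut* refers to the constraints $\operatorname{diag}X=\mathbf 1$.

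### 1.1 Previous results

**Generic costs.** The main theorem of [BVB, Theorem 1.4] says that if $\mathcal M$ is smooth and $p(p+1)/2>\operatorname{rank}\mathcal A$, then (P) is benign for almost every $C\in\mathbb S^n$. Waldspurger and Waters [WW] obtained $p(p+3)/2>m$, assuming compactness and independent constraint gradients. They also showed that this is sharp for Max-Cut.

Cifuentes [Ci] removed smoothness from the theorem of [BVB]. He also treated a fixed cost of rank greater than $n-p$ when all the $A_i$ are generic. Cifuentes and Moitra [CM] proved smoothed polynomial-time guarantees.

These theorems perturb entire dense matrices. They say nothing about a family of measure zero, such as the costs supported on a given non-complete graph.

**Arbitrary costs.** Max-Cut is benign for every cost when $p>n/2$ [BVB, Corollary 5.11]. O'Carroll, Srinivas and Vijayaraghavan [OSV] showed that this is sharp.

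**Structured data.** A solvable SDP whose sparsity graph has treewidth $k$ has a solution of rank at most $k+1$; see [LV]. This existence statement does not exclude spurious points. For Max-Cut costs of rank-width at most $k$, Wu [Wu] proved that every *non-flat* second-order critical point is globally optimal when $p\ge2k$. Other small-rank guarantees assume spectral conditions on the data [RW, Li].

### 1.2 New results

For a subspace $V\subseteq\mathbb R^n$, let $\operatorname{Sym}(V)$ be the space of symmetric matrices with range in $V$. It is spanned by the matrices $vv^\top$ with $v\in V$.

**Definition.** A *decomposition* of $(C,\mathcal A)$ consists of a finite tree $T$, subspaces $V_t$ $(t\in T)$ with sum $\mathbb R^n$, and subspaces $\mathcal B_t\subseteq\operatorname{Sym}(V_t)$. For an edge $e=st$, let $T_s\ni s$ and $T_t\ni t$ be the components of $T-e$. Put $W_e=V_s\cap V_t$ and $V(T')=\sum_{u\in T'}V_u$. We require:

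* **(D1)** $V(T_s)\cap V(T_t)=W_e$ for every edge $e=st$.
* **(D2)** $\operatorname{Sym}(W_e)\subseteq\mathcal B_s\cap\mathcal B_t$ for every edge $e=st$.
* **(D3)** Every $A_i$ lies in $\sum_t\mathcal B_t$, and $C\in\sum_t\operatorname{Sym}(V_t)$.

Its *load* is $\max_t\dim\mathcal B_t$. Let $\kappa(C,\mathcal A)$ be the least load of a decomposition.

The one-node tree gives $\kappa\le\operatorname{rank}\mathcal A$. However, $\kappa$ can stay bounded while $n$ and $\operatorname{rank}\mathcal A$ grow.

We work in either of two regimes. In each, the assertion is that a suitable Lebesgue-null exceptional set exists.

* **Regime I (every cost).** The data $C$ and $\mathcal A$ are arbitrary, and $b$ lies outside a null subset of $\operatorname{im}\mathcal A$. No smoothness or compactness is assumed.
* **Regime II (fixed right-hand side).** The data $\mathcal A,b,p$ are such that $\mathcal M$ is smooth. A subspace $\mathcal L\subseteq\mathbb S^n$ contains the $A_i$ and satisfies
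$$A_iS+SA_i\in\mathcal L\quad\text{for all } i \text{ and all }S\in\mathcal L. \tag{1}$$
The cost $C\in\mathcal L$ lies outside a null subset of $\mathcal L$.

**Theorem 1.** *In either regime, $\mathcal M$ is smooth and every second-order critical point is a local minimizer. If*

$$\frac{p(p+3)}2>\kappa(C,\mathcal A),$$

*then (P) is benign.*

Regime II with $\mathcal L=\mathbb S^n$ and the one-node tree recovers both [BVB, Theorem 1.4] and [WW, Theorem 1]. To my knowledge, Regime I, the extension to subspaces $\mathcal L$, and the threshold $\kappa$ are each new.

For a graph $G$ on $\{1,\dots,n\}$, let $\mathbb S_G$ be the symmetric matrices supported on the diagonal and the edges of $G$. Write $\operatorname{tw}(G)$ for its treewidth.

**Corollary 2.** *In either regime, (P) is benign under each of the following conditions.*

1. *$p(p+3)/2>\operatorname{rank}\mathcal A$.*
2. *$C,A_1,\dots,A_m\in\mathbb S_G$ and $p\ge\operatorname{tw}(G)+1$.*
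3. *$C,A_1,\dots,A_m\in\mathbb S_G+\operatorname{Sym}(H)$ for a subspace $H$, and $p\ge\operatorname{tw}(G)+1+2\dim H$.*

To define rank-width, take a tree of maximum degree three whose leaves are $1,\dots,n$. Each edge splits the leaves into sets $I$ and $I^c$. The *rank-width* of $C$ is the minimum, over such trees, of the largest real rank of a block $C[I,I^c]$.

**Theorem 3.** *In either regime, suppose that the $A_i$ are diagonal and that $C$ has rank-width at most $k$, where $k\ge1$. If $p>3k/2$, then (P) is benign.*

Compared with [Wu], this lowers $2k$ to $\lfloor3k/2\rfloor+1$ and covers all second-order critical points. It assumes genericity in place of non-flatness.

**Corollary 4 (Max-Cut).** *Let $C\in\mathbb S_G$ be any cost of rank-width at most $k$, where $k\ge1$. Suppose that*

$$p(p+3)/2>n,\qquad\text{or}\qquad p>\operatorname{tw}(G),\qquad\text{or}\qquad p>3k/2.$$

1. *For almost every positive diagonal matrix $\Lambda$, the problem with cost $\Lambda C\Lambda$ is benign.*
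2. *For $C$ itself, every connected component of every nonempty set $\{g<\alpha\}$ contains a $Y$ for which $YY^\top$ solves (SDP).*
3. *Under either of the first two conditions, almost every cost in $\mathbb S_G$ is benign.*

For example, rank 3 suffices for generic weights on any series-parallel graph. The general guarantee previously available for this family was $p>n/2$.

**Theorem 5 (sharpness).** *Parts (a)–(d) concern Max-Cut.*

* *(a) The strict inequality in Theorem 1 cannot be made non-strict in either regime.*
* *(b) For every $k\ge1$, some graph $G$ of treewidth $k$ has a nonempty open set of costs in $\mathbb S_G$ that are not benign at $p=k$.*
* *(c) For every $k\ge1$, some cost of rank-width at most $k$ has a neighbourhood in which no cost is benign at $p=\lfloor3k/2\rfloor$.*
* *(d) For every $r$, every graph $G$ of sufficiently large treewidth has a nonempty open set of costs in $\mathbb S_G$ that are not benign at any $p<r$.*
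* *(e) Condition (1) cannot be dropped from Regime II.*

By (d) and Corollary 4, a class of graphs admits a bounded rank at which Max-Cut is generically benign *if and only if* it has bounded treewidth.

All results concern exact second-order critical points. No running-time bound is claimed.

### 1.3 Method and credits

We first show that generic instances are Morse–Bott, so second-order criticality persists along every feasible path of constant cost. We then deform a second-order critical point along the tree until local test directions can be glued into a global one.

The test direction $xz^\top$ comes from [BM, JBAS], and rank reduction along a face comes from [Ba, Pa]. Sard's theorem was used for this problem in [WW], and for semialgebraic optimization in [DIL]. Ding [Di] studies the Morse–Bott property at optimal factors. Rotation about separators is familiar from graph realization [BC, LV]. Our splitting of the slack matrix is analogous to the chordal decomposition in [AHMR].

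## 2. Generic instances are Morse–Bott

Put $\mathcal D=\operatorname{span}\{A_i\}$. When $\mathcal M$ is smooth, its normal space at $Y$ is $\mathcal DY$ and its tangent space is $\mathcal T_Y=(\mathcal DY)^\perp$.

A *critical pair* $(Y,S)$ consists of $Y\in\mathcal M$ and a *slack matrix* $S\in C+\mathcal D$ with $SY=0$. A point is critical exactly when it has a slack matrix. On the feasible set of (SDP), $\langle C,X\rangle-\langle S,X\rangle$ is constant. This has two consequences for a critical pair:

* The Hessian of $g$ is the form $U\mapsto2\langle U,SU\rangle$ on $\mathcal T_Y$.
* If $S\succeq0$, then $YY^\top$ solves (SDP).

Say that a symmetric matrix $D$ is *null on $\ker S$* if $v^\top Dv'=0$ for all $v,v'\in\ker S$. Call an instance *regular* if $\mathcal M$ is smooth and every critical pair has the following property.

> **(R)** For every $Z_0\in\mathbb R^{n\times p}$, there are $Z\in Z_0+\mathcal T_Y$ and $D\in\mathcal D$ such that $SZ=DY$ and $D$ is null on $\ker S$.

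**Proposition 6.** *In both regimes, the instance is regular outside a null set.*

*Proof.* We use Sard's theorem and the fact that a semialgebraic set is a finite disjoint union of smooth submanifolds [BCR, §2.9].

We also use the following observation. If $S(\theta)$ is a smooth curve of symmetric matrices of constant rank, then $\dot S$ is null on $\ker S$. To see this, extend $v\in\ker S$ to a smooth curve with $S(\theta)v(\theta)=0$, differentiate, and pair with $v'\in\ker S$.

*Regime I.* Almost every $b$ is a regular value of the map $Y\mapsto\mathcal A(YY^\top)\in\operatorname{im}\mathcal A$. For such $b$, the dimension of $\mathcal DY$ takes its largest possible value, $\operatorname{rank}\mathcal A$, on $\mathcal M$ and hence near $\mathcal M$. So $\mathcal M$ is smooth.

Partition $C+\mathcal D$ into finitely many submanifolds $\Sigma$ on each of which the rank is constant. Each set
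$$\{(S,Y):S\in\Sigma,\ Y\in\mathbb R^{n\times p},\ SY=0\}$$
is a smooth vector bundle over $\Sigma$. Almost every $b\in\operatorname{im}\mathcal A$ is a regular value of $(S,Y)\mapsto\mathcal A(YY^\top)$ on all these bundles.

Fix such a $b$, a critical pair $(Y,S)$, and $Z_0$. The bundle has a tangent vector $(\dot S,\dot Y)$ at $(S,Y)$ with $\mathcal A(\dot YY^\top)=\mathcal A(Z_0Y^\top)$. It satisfies $\dot SY+S\dot Y=0$, and $\dot S\in\mathcal D$ is null on $\ker S$. Thus (R) holds with $Z=\dot Y$ and $D=-\dot S$.

*Regime II.* Partition $\{(S,Y)\in\mathcal L\times\mathcal M:SY=0\}$ into finitely many submanifolds $\Gamma$ on each of which $\operatorname{rank}S$ is constant. Almost every $C\in\mathcal L$ is a regular value of all the maps
$$\Gamma\times\mathcal D\to\mathcal L,\qquad (S,Y,D)\mapsto S+D.$$

Fix such a $C$, a critical pair $(Y,S)$, and $Z_0$. Choose $D_1\in\mathcal D$ with $Z_0-D_1Y\in\mathcal T_Y$. By (1), $SD_1+D_1S\in\mathcal L$. Hence there are a tangent vector $(\dot S,\dot Y)$ to $\Gamma$ and a matrix $D\in\mathcal D$ with
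$$\dot S+D=SD_1+D_1S.$$
Both $\dot S$ and the right side are null on $\ker S$, so $D$ is too. Also $\dot Y\in\mathcal T_Y$ and $\dot SY=-S\dot Y$. Therefore $DY=S(D_1Y+\dot Y)$, and (R) holds with $Z=D_1Y+\dot Y$. ∎

**Lemma 7.** *Let $(Y,S)$ be a critical pair of a regular instance. Near $Y$, the set $\mathcal F_S=\{Y'\in\mathcal M:SY'=0\}$ is a submanifold. Its tangent space at $Y$ is the kernel of the Hessian.*

*Proof.* Put $\mathcal K=\{U\in\mathbb R^{n\times p}:SU=0\}$. A vector $U\in\mathcal T_Y$ is in the Hessian kernel exactly when $SU=D'Y$ for some $D'\in\mathcal D$. In that case, (R) with $Z_0=D'Y$ gives
$$\|D'Y\|^2=\langle D'Y,Z\rangle=\langle U,SZ\rangle=\langle U,DY\rangle=0. \tag{2}$$
So the Hessian kernel is $\mathcal K\cap\mathcal T_Y$.

Let $\mathcal D_0=\{D\in\mathcal D:DY=0\}$, and let $\mathcal N$ consist of the elements of $\mathcal D$ that are null on $\ker S$. We claim that
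$$D'\in\mathcal D,\quad D'Y\perp\mathcal K\quad\Longrightarrow\quad D'\in\mathcal N+\mathcal D_0. \tag{3}$$
Indeed, $D'Y\perp\mathcal K$ means that $D'Y=SZ_0$ for some $Z_0$. Take $Z$ and $D$ from (R). Then $Z_0-Z\in\mathcal T_Y$ and $S(Z_0-Z)=(D'-D)Y$. By (2), $(D'-D)Y=0$, which proves (3).

Choose $D_1,\dots,D_r$ representing a basis of $\mathcal D/\mathcal D_0$, such that $D_1,\dots,D_q\in\mathcal N$ represent a basis of $(\mathcal N+\mathcal D_0)/\mathcal D_0$. The equations
$$\langle D_j,Y'Y'^\top\rangle=\langle D_j,YY^\top\rangle\qquad(1\le j\le r)$$
have independent gradients at $Y$. Near $Y$ they define a manifold of dimension $np-r=\dim\mathcal M$ that contains $\mathcal M$. So they define $\mathcal M$ near $Y$.

On $\mathcal K$, the first $q$ equations hold identically. By (3), the restrictions to $\mathcal K$ of the others have independent differentials at $Y$. Hence $\mathcal F_S=\mathcal M\cap\mathcal K$ is a manifold near $Y$, with tangent space $\mathcal K\cap\mathcal T_Y$. ∎

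**Lemma 8 (propagation).** *In a regular instance, let $Y$ be second-order critical with slack matrix $S$. Then $Y$ is a local minimizer. If $Y'$ is joined to $Y$ by a continuous path in $\mathcal M$ on which $g$ is constant, then $Y'$ is second-order critical with the same slack matrix $S$.*

*Proof.* Let $\mathcal P$ be the set of second-order critical points in $\mathcal F_S$. It is closed, because the tangent spaces of $\mathcal M$ vary continuously.

Near any point of $\mathcal P$, Lemma 7 gives coordinates $(u,v)$ on $\mathcal M$ in which $\mathcal F_S=\{v=0\}$ and $\partial_v^2g\succ0$. On $\mathcal F_S$ we have $g=g(Y)$ and $dg=0$. Taylor's theorem then gives, locally,
$$g(u,v)\ge g(Y)+c\|v\|^2\qquad\text{for some }c>0.$$
So all nearby points of value $g(Y)$ lie in $\mathcal F_S$ and are local minimizers. Thus $\mathcal P$ is both open and closed in the level set $\{g=g(Y)\}$. ∎

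## 3. From a decomposition to a dual certificate

Fix a decomposition. We view $Y^\top$ as a linear map $\mathbb R^n\to\mathbb R^p$. If $B\in\operatorname{Sym}(V)$, then $BY$ depends only on the restriction of $Y^\top$ to $V$.

**Gluing.** Linear maps $V_t\to\mathbb R^p$ that agree on each $W_e$ extend to a unique linear map on $\mathbb R^n$. To see this, add the nodes one at a time, parents before children. By (D1), each new space $V_t$ meets the sum of the earlier ones in $W_e$, where $e$ joins $t$ to its parent. The extension depends linearly on the given maps.

For $Y\in\mathbb R^{n\times p}$, define
$$E_e=Y^\top W_e,\qquad \pi_t:\mathcal B_t\to\mathbb S^p,\quad \pi_t(B)=Y^\top BY.$$
We use the following terms, all relative to $Y$:

* A node $t$ is *thin* if $Y^\top V_t\ne\mathbb R^p$.
* A node $t$ is *rigid* if $\pi_t$ is onto.
* An edge $e$ is *good* if $Y^\top$ is injective on $W_e$ or $\dim E_e\le p-2$.

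Call the decomposition *$p$-admissible* if, for every $Y$ and every node $t$ that is rigid at $Y$, the following hold.

* **(A1)** All edges at $t$ are good.
* **(A2)** For every $x\in\mathbb R^n$, there are a unit vector $z\in\mathbb R^p$ and $\Delta\in\mathbb R^{p\times p}$ such that $U=xz^\top+Y\Delta$ satisfies $\langle B,UY^\top\rangle=0$ for all $B\in\mathcal B_t$.

The conclusion of (A2) always holds at a thin node: take $z\perp Y^\top V_t$ and $\Delta=0$.

**Theorem 9.** *Suppose a regular instance has a $p$-admissible decomposition. Then every slack matrix $S$ at a second-order critical point $Y$ is positive semidefinite. In particular, (P) is benign.*

*Proof.* We will repeatedly move $Y$ along feasible paths of constant cost. By Lemma 8, it stays second-order critical with the same $S$.

One such move is a *hinge rotation*. Given an edge $e=st$ and $R\in SO(p)$ fixing $E_e$ pointwise, replace $Y^\top$ by $RY^\top$ on $V(T_t)$ and leave it unchanged on $V(T_s)$. Inner products among the images of vectors in any one $V_u$ are preserved. By (D3), so are the cost and the constraints. The allowed matrices $R$ form a connected group, so Lemma 8 applies. Hinge rotations preserve thinness, rigidity and goodness.

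**Step 1: make every node thin or rigid.** Suppose $t$ is neither. Choose a nonzero $\Delta\in\mathbb S^p$ orthogonal to the image of $\pi_t$. After scaling and possibly changing sign, its least eigenvalue is $-1$. Put
$$G_\theta=(I+\theta\Delta)^{1/2},\qquad -\varepsilon\le\theta\le1,$$
with $\varepsilon>0$ small.

Let $e$ be an edge at $t$. By (D2), the bilinear form $\Delta$ vanishes on $E_e\times E_e$. So $G_\theta$ is an isometry on $E_e$. By path lifting from the Stiefel manifold to $O(p)$, there is a continuous path $R_{e,\theta}\in O(p)$ that agrees with $G_\theta$ on $E_e$ and has $R_{e,0}=I$.

Define $Y_\theta^\top$ by gluing $G_\theta Y^\top$ on $V_t$ with $R_{e,\theta}Y^\top$ on the branch beyond each edge $e$ at $t$. For $B\in\operatorname{Sym}(V_u)$ with $u\ne t$, the quantity $\langle B,Y_\theta Y_\theta^\top\rangle$ is constant. For $B\in\operatorname{Sym}(V_t)$,
$$\langle B,Y_\theta Y_\theta^\top\rangle=\langle B,YY^\top\rangle+\theta\langle Y^\top BY,\Delta\rangle.$$
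By (D3), $Y_\theta$ is feasible and $g(Y_\theta)$ is affine in $\theta$. Since $Y$ is a local minimizer, $g(Y_\theta)$ is constant.

At $\theta=1$ the node $t$ is thin, and the status of every other node is unchanged. Repeating this makes every node thin or rigid.

**Step 2: make every edge good.** If $e=st$ is not good, then (A1) shows that $s$ and $t$ are both thin. Since $\dim E_e\ge p-1$, the spaces $Y^\top V_s$, $E_e$ and $Y^\top V_t$ are the same hyperplane.

Contract all such edges, summing the spaces $V_t$ and the spaces $\mathcal B_t$ over merged nodes. Conditions (D1)–(D3) persist, with the same $W_e$ on the remaining edges. Merged nodes are thin, and rigid nodes are untouched.

Now every edge is good and the conclusion of (A2) holds at every node. This remains true after hinge rotations.

**Step 3: split the slack matrix.** We show that
$$S=\sum_tS_t\quad\text{with}\quad S_t\in\operatorname{Sym}(V_t),\quad S_tY=0. \tag{4}$$
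By (D3), we can write $S=\sum_t S_t$ with $S_t\in\operatorname{Sym}(V_t)$. Fix an edge $e=st$, and let $S'$ and $S''$ be the partial sums over $T_s$ and $T_t$. Put
$$F=S'Y=-S''Y.$$
By (D1), the columns of $F$ lie in $W_e$. Also $Y^\top F$ is symmetric.

We claim that $Fz=0$ for every $z\perp E_e$. There are two cases.

* Suppose $Y^\top$ is injective on $W_e$. Since $Yz\perp W_e$, we have $Y^\top Fz=F^\top Yz=0$. Hence $Fz=0$.
* Otherwise $\dim E_e^\perp\ge2$, so some $R\in SO(p)$ fixes $E_e$ and sends $z$ to $-z$. Let $Y'$ result from this hinge rotation. Lemma 8 gives $0=SY'=F-FR^\top$. Applying this to $z$ gives $2Fz=0$.

Let $\Pi$ be the orthogonal projector onto $E_e$, so that $F\Pi=F$. Choose $J\in\mathbb R^{n\times p}$ with columns in $W_e$ and $Y^\top J=\Pi$. Then
$$N=FJ^\top+JF^\top-J(Y^\top F)J^\top$$
lies in $\operatorname{Sym}(W_e)$ and satisfies $NY=F$.

Replace $S_s$ by $S_s-N$ and $S_t$ by $S_t+N$. Both partial sums for $e$ now annihilate $Y$, and the partial sums for all other edges are unchanged. Do this for every edge. Each $S_t$ equals $S$ minus the partial sums over the branches at $t$, so (4) follows.

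Property (4) survives hinge rotations, since each $S_tY$ is only multiplied on the right by an orthogonal matrix.

**Step 4: glue the test directions.** Fix $x\in\mathbb R^n$. Root the tree and process parents before children. We construct matrices
$$U_t=xz_t^\top+Y\Delta_t$$
as in (A2), such that $U_s^\top=U_t^\top$ on $W_e$ for every edge $e=st$. Only the restriction of $U_t^\top$ to $V_t$ matters.

At the root, make any choice allowed by (A2). Now let $t$ have parent $s$, put $e=st$, and start with any choice allowed by (A2) at $t$. By (D2),
$$\langle U_u^\top w,Y^\top w'\rangle+\langle Y^\top w,U_u^\top w'\rangle=0\qquad(w,w'\in W_e,\ u\in\{s,t\}). \tag{5}$$
Put $W^0=W_e\cap\ker Y^\top$. For $w\in W^0$, we have $U_u^\top w=\langle x,w\rangle z_u$.

We first arrange that $U_s^\top=U_t^\top$ on $W^0$. This is automatic if $x\perp W^0$. Otherwise (5) gives $z_s,z_t\in E_e^\perp$, and $\dim E_e^\perp\ge2$ because $e$ is good. Choose $R\in SO(p)$ fixing $E_e$ with $Rz_t=z_s$. Apply this hinge rotation to $T_t$, and replace $(z_t,\Delta_t)$ by $(Rz_t,R\Delta_tR^\top)$. This preserves (A2) at $t$ and does not affect any earlier node.

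Now $U_s^\top-U_t^\top=\varphi\circ Y^\top$ on $W_e$ for some linear map $\varphi:E_e\to\mathbb R^p$. Let $\Pi$ be the orthogonal projector onto $E_e$. By (5), $\Pi\varphi\Pi$ is skew-symmetric. Hence
$$\Omega=\varphi\Pi-(\varphi\Pi)^\top-\Pi\varphi\Pi$$
is skew-symmetric and agrees with $\varphi$ on $E_e$. Add $\Omega^\top$ to $\Delta_t$. This preserves (A2), because $Y^\top BY$ is symmetric. It also makes $U_s^\top=U_t^\top$ on $W_e$.

When all nodes have been processed, glue the $U_t$ into one matrix $U$. By (A2) and (D3), $U\in\mathcal T_Y$. Second-order criticality and (4) give
$$0\le\langle U,SU\rangle=\sum_t\langle U_t,S_tU_t\rangle=\sum_tx^\top S_tx=x^\top Sx.$$
The matrix $S$ never changed and $x$ was arbitrary. Hence $S\succeq0$. ∎

## 4. Proofs of the upper bounds

### Proof of Theorem 1

By Proposition 6, Lemma 8 and Theorem 9, it suffices to show that a decomposition of load less than $p(p+3)/2$ is $p$-admissible. At a rigid node,
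$$\dim\ker\pi_t=\dim\mathcal B_t-\frac{p(p+1)}2\le p-1.$$

For (A1), let $e$ be an edge at $t$, and suppose $0\ne w_0\in W_e$ satisfies $Y^\top w_0=0$. The matrices $w_0w^\top+ww_0^\top$ with $w\in W_e$ form a subspace of $\ker\pi_t$ of dimension $\dim W_e$. So $\dim W_e\le p-1$ and $\dim E_e\le p-2$.

For (A2), the equations $x^\top BYz=0$ for $B\in\ker\pi_t$ impose at most $p-1$ linear conditions on $z$. Choose a unit solution. The functional $B\mapsto x^\top BYz$ then factors through $\pi_t$, so it equals $-\langle Y^\top BY,\Delta\rangle$ for some $\Delta\in\mathbb S^p$. This is (A2). ∎

### Proof of Corollary 2

Part 1 uses the one-node tree. Part 2 is the case $H=0$ of part 3. For part 3 we carry partial sums along the tree, an idea used for sparse-plus-low-rank SDPs by Tang and Toh [TT].

Take a rooted tree decomposition of $G$ with bags $K_t$ of size at most $\operatorname{tw}(G)+1$. By duplicating bags, assume that every node has at most two children. Let $I_t$ be the set of vertices that occur in the subtree at $t$ but not in its parent's bag. At the root, $I_t$ is the whole vertex set. Let $H_t$ be the coordinate projection of $H$ onto $\mathbb R^{I_t}$, and put
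$$V_t=\mathbb R^{K_t}+\sum_{c\text{ child of }t}H_c,\qquad\mathcal B_t=\operatorname{Sym}(V_t).$$
The set $I_t$ is the disjoint union of the sets $I_c$ and a subset of $K_t$. Hence $H_t\subseteq V_t$, and in particular $H$ lies in the root space. Conditions (D2) and (D3) follow.

Let $s$ be the parent of $t$. Then $V(T_t)=\mathbb R^{I_t}\oplus\mathbb R^{K_s\cap K_t}$. The projection of $V(T_s)$ onto $\mathbb R^{I_t}$ lies in $H_t$. So
$$V(T_s)\cap V(T_t)\subseteq H_t+\mathbb R^{K_s\cap K_t}\subseteq V_s\cap V_t,$$
which gives (D1). Finally, $\dim V_t\le p$, so the load is at most $p(p+1)/2<p(p+3)/2$. ∎

*Remark.* Theorem 1 can beat parts 1 and 2 simultaneously. For diagonal constraints and $C\in\mathbb S_G$, take $V_t=\mathbb R^{K_t}$. Let $\mathcal B_t$ be spanned by the diagonal matrices on $K_t$ and the spaces $\operatorname{Sym}(W_e)$ for the edges at $t$. This gives
$$\kappa\le\max_t\Big(|K_t|+\sum_{s\sim t}\binom{|K_s\cap K_t|}{2}\Big).$$
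For a chain of dense clusters of size $N$ with bounded overlaps, rank $\sqrt{2N}+O(1)$ therefore suffices, however long the chain is.

### Proof of Theorem 3

The case $n=1$ follows from Corollary 2, so let $n\ge2$. By Proposition 6 and Theorem 9, it suffices to construct a $p$-admissible decomposition.

**The decomposition.** Take a tree witnessing rank-width at most $k$. Suppress its nodes of degree two and insert a root on one edge. Let $I_t$ be the set of leaves below $t$. As in [Wu], we use the column spaces of the cut matrices.

For a leaf $i$, put $H_i=V_i=\mathbb Re_i$ and $\mathcal B_i=\operatorname{Sym}(H_i)$. For an internal node $t$, let $H_t\subseteq\mathbb R^{I_t}$ be the column space of $C[I_t,I_t^c]$, which is zero at the root. If $t',t''$ are the children of $t$, put
$$V_t=H_{t'}\oplus H_{t''},\qquad \mathcal B_t=\operatorname{Sym}(H_t)+\operatorname{Sym}(H_{t'})+\operatorname{Sym}(H_{t''}).$$

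If $u$ is an ancestor of $t$, then the projection of $H_u$ onto $\mathbb R^{I_t}$ lies in $H_t$. In particular, $H_t\subseteq V_t$. For the edge $e$ from $t$ to its parent $s$, it also follows that $V(T_s)$ projects into $H_t$, while $V(T_t)=\mathbb R^{I_t}$. So (D1) and (D2) hold, with $W_e=H_t$.

The off-diagonal part of $C$ is the sum of the blocks $C[I_{t'},I_{t''}]$ and their transposes. Each such block has column space in $H_{t'}$ and row space in $H_{t''}$. Diagonal matrices are covered by the leaves. This gives (D3).

**Admissibility.** Since $\dim W_e\le k\le p-1$, every edge is good. It remains to prove (A2) at a rigid node.

Write $\mathcal B_t=\sum_{i=1}^3\operatorname{Sym}(W_i)$ with $\dim W_i\le k$, and put $E_i=Y^\top W_i$. Rigidity says that no nonzero quadratic form on $\mathbb R^p$ vanishes on $E_1\cup E_2\cup E_3$.

Let $N_i$ be the space of linear forms vanishing on $E_i$, so $\dim N_i\ge p-k\ge1$. These spaces have pairwise trivial intersections. Otherwise a nonzero common element of two of them, multiplied by a nonzero element of the third, would contradict rigidity.

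Let $\mathcal R$ be the space of triples $(\ell_1,\ell_2,\ell_3)\in N_1\times N_2\times N_3$ with sum zero. Then
$$\dim\mathcal R=\sum_i\dim N_i-\dim(N_1+N_2+N_3)\ge3(p-k)-p\ge1. \tag{6}$$
Fix a nonzero $\ell\in\mathcal R$. Since the pairwise intersections are trivial, $\ell_1$ and $\ell_2$ are linearly independent. For any $\ell'\in\mathcal R$, the quadratic form $\ell_1\ell_2'-\ell_2\ell_1'$ vanishes on all three $E_i$, so it is zero. By unique factorization, $\ell'$ is a multiple of $\ell$.

Thus $\dim\mathcal R=1$ and equality holds throughout (6). It follows that $N_1+N_2+N_3$ contains every linear form and that $\dim E_i=k$. In particular, $Y^\top$ is injective on each $W_i$.

Scale $\ell$ so that $\ell_1=\langle z,\cdot\rangle$ with $\|z\|=1$. Given $x$, choose linear forms $a_i$ with $a_i(Y^\top w)=\langle x,w\rangle$ for $w\in W_i$. Write $a_2-a_3=n_1+n_2+n_3$ with $n_i\in N_i$, and set
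$$q=\ell_1(a_2-n_2)+\ell_2n_1.$$
Then $q=\ell_1a_i$ on $E_i$ for each $i$. For $i=1,2$ this is immediate, and for $i=3$ it follows from $\ell_2=-\ell_1$ on $E_3$.

Let $-\Delta$ be the symmetric matrix of $q$, and put $U=xz^\top+Y\Delta$. For $w\in W_i$,
$$\langle ww^\top,UY^\top\rangle=\langle x,w\rangle\,\ell_1(Y^\top w)-q(Y^\top w)=0.$$
These matrices $ww^\top$ span $\mathcal B_t$, so (A2) holds. ∎

### Proof of Corollary 4

The map $Y\mapsto\Lambda Y$ identifies Max-Cut with cost $\Lambda C\Lambda$ and the problem with cost $C$ and constraints $X_{ii}=\Lambda_{ii}^2$. So part 1 follows from Corollary 2 and Theorem 3 in Regime I. Part 3 follows from Regime II, because $\mathbb S_G$ satisfies (1) when the $A_i$ are diagonal.

For part 2, let $O$ be a component of $\{g<\alpha\}$. It is open, its closure is compact, and $g=\alpha$ on its boundary. Choose $\Lambda_j\to I$ as in part 1. For large $j$, a minimizer $Y_j$ of the perturbed cost over $\overline O$ lies in $O$. It is then second-order critical, so it solves the perturbed SDP. Any limit point of the $Y_j$ solves the original SDP. Its value is less than $\alpha$, so it lies in $O$. ∎

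*Remark.* For Orthogonal-Cut, the $d\times d$ diagonal blocks of $X$ are constrained to equal $I_d$. The costs supported on a fixed graph of blocks satisfy (1). If that graph has treewidth $k$, then Corollary 2 shows that almost every such cost is benign for $p\ge d(k+1)$.

## 5. Proof of Theorem 5

We use one observation about Max-Cut. If every optimal $X$ for a cost $C$ has rank at least $r$, then by compactness the same holds for all nearby costs. None of these costs is benign at $p<r$, because a global minimizer of (P) is second-order critical.

**(a)** Take $n=p(p+3)/2$, so that $\kappa\le p(p+3)/2$. By [WW, Corollary 1], whenever $p(p+3)/2\le n$, the Max-Cut costs that are not benign at rank $p$ have positive measure. This settles Regime II.

For each $\Lambda$, the map $C\mapsto\Lambda C\Lambda$ is a linear isomorphism. By Fubini's theorem, there is a $C$ for which $\Lambda C\Lambda$ is not benign for a set of $\Lambda$ of positive measure. This settles Regime I.

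**(b)** For $k=1$, take a single edge of nonzero weight. At $p=1$ the set $\mathcal M$ is finite, so every point is second-order critical, and not all points are optimal.

For $k\ge2$ we use a graph from [ELV]. Start with the complete graph on $k+1$ vertices. For each edge $ij$, add a new vertex adjacent to $i$ and $j$. The resulting graph has treewidth $k$. In terms of the rows of a factor, take the cost
$$\sum_{i<j}\|y_i+y_j-\sqrt2\,y_{ij}\|^2.$$
Its SDP minimum is zero, and this value forces $y_1,\dots,y_{k+1}$ to be orthonormal. The observation applies with $r=k+1$.

**(c)** Let $j=1$ if $k$ is odd and $j=2$ if $k$ is even. Then $p+1=(3k+j)/2$, so we can write
$$\mathbb R^{p+1}=P_1\oplus P_2\oplus P_3\oplus(\mathbb R^j\times\mathbb R^j),\qquad\dim P_i=(k-j)/2.$$
Define three $k$-dimensional subspaces, with $u$ ranging over $\mathbb R^j$:
$$E_1=P_2\oplus P_3\oplus\{(u,0)\},\quad E_2=P_1\oplus P_3\oplus\{(0,u)\},\quad E_3=P_1\oplus P_2\oplus\{(u,u)\}.$$
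Any two of them span $\mathbb R^{p+1}$. A quadratic form vanishing on all three therefore has every $P_i$ in its radical. It must equal $(u,v)\mapsto u^\top\Theta v$ for a skew-symmetric $j\times j$ matrix $\Theta$.

These forms make up a space of dimension at most one. So we can choose $f\notin\bigcup_i E_i$ such that no nonzero quadratic form vanishes on $\bigcup_i E_i\cup\{f\}$. Change coordinates so that $f$ is the last basis vector.

In each $E_i$, choose a finite group of nonzero vectors whose outer products span $\operatorname{Sym}(E_i)$. Scale each vector so that its first $p$ coordinates have unit norm. Use all these vectors as the rows of $Q=[\,Y\ \ x\,]$, which has rank $p+1$. Let $P$ be the orthogonal projector onto $(\operatorname{range}Q)^\perp$. Let $x'$ be a unit vector in $\operatorname{range}Q$ orthogonal to $\operatorname{range}Y$, and put
$$C=P-\varepsilon x'x'^\top.$$

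The matrix $C-I$ has the form $QNQ^\top$. So any set of indices within one group defines a cut of rank at most $k$. A tree with one branch for each group shows that $C$ has rank-width at most $k$.

Since $CY=0$, the point $Y$ is critical with slack matrix $C\not\succeq0$. Suppose that $U\in\mathcal T_Y$ and $PU=0$. Then $U=Y\Delta+xz^\top$ for some $\Delta$ and $z$, and
$$UY^\top+YU^\top=Q\begin{pmatrix}\Delta+\Delta^\top&z\\z^\top&0\end{pmatrix}Q^\top$$
has zero diagonal. The middle matrix defines a form vanishing on $\bigcup_i E_i\cup\{f\}$, so it is zero. Thus $U=Y\Delta$ with $\Delta$ skew-symmetric.

For small $\varepsilon>0$, it follows that $Y$ is a nondegenerate local minimizer modulo $O(p)$. By the implicit function theorem on the quotient, every nearby cost has a nearby local minimizer, whose slack matrix is again not positive semidefinite. For Max-Cut, the slack matrix is unique, and it is positive semidefinite whenever $YY^\top$ is optimal [BVB, Proposition 2.10]. Hence none of these costs is benign.

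**(d)** We use the triangular grid, following [CdV, ELV]. Its vertices are the pairs $(i,j)$ with $i,j\ge0$ and $i+j\le r-1$. For $i+j\le r-2$, it has a triangle on $(i,j)$, $(i+1,j)$ and $(i,j+1)$. Consider the positive semidefinite form
$$\sum_{i+j\le r-2}(x_{i,j+1}-x_{i,j}-x_{i+1,j})^2.$$
Its kernel has dimension $r$. It is the range of the matrix whose rows $q_{ij}\in\mathbb R^r$ are the coefficient vectors of the polynomials $\xi^i(1+\xi)^j$.

The support of $q_{ij}$ is exactly the interval $[i,i+j]$. The $r(r+1)/2$ matrices $q_{ij}q_{ij}^\top$ are therefore a basis of $\mathbb S^r$. Indeed, in a nontrivial linear relation, a term with $j$ maximal would be the only one contributing to the entry $(i,i+j)$.

Rescale the variables so that these rows have unit norm, and call the resulting matrix $\hat Q$. For the rescaled cost, the feasible matrices of cost zero have the form $\hat QN\hat Q^\top$, and the diagonal constraints force $N=I$. So the Max-Cut SDP has a unique optimum $X_r$, of rank $r$.

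Graphs excluding a fixed planar minor have bounded treewidth [RS]. The grid is planar, so it is a minor of every graph $G$ of sufficiently large treewidth. Define $C_0\in\mathbb S_G$ by placing each edge weight of the grid on one edge between the corresponding branch sets. Let $C_1$ be the Laplacian of the edges inside the branch sets.

As $\theta\to\infty$, every limit point of optimal solutions for $C_0+\theta C_1$ minimizes $\langle C_0,X\rangle$ among feasible $X$ with $\langle C_1,X\rangle=0$. It therefore has $X_r$ as a principal submatrix. For large $\theta$, all optimal solutions thus have rank at least $r$, and the observation applies.

**(e)** We adapt an idea of [OSV]. Let $p\ge2$ and $n=2p$. Denote the rows of $Y$ by $a_i,h_i$ for $1\le i\le p$, and impose
$$\|a_i\|^2+\|h_i\|^2=1,\qquad\langle a_i,h_i\rangle=0.$$
The constraint gradients are nonzero and pairwise orthogonal on $\mathcal M$, so $\mathcal M$ is smooth. Let $G$ be the tree with edges $a_ih_i$ and $h_ih_{i+1}$. Then $\mathcal L=\mathbb S_G$ contains the constraint matrices, and $\kappa\le3<p(p+3)/2$ for every cost in $\mathcal L$.

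Modulo the constraints, each such cost is $\sum_{i,j}P_{ij}\langle h_i,h_j\rangle$ with $P$ tridiagonal. Consider the costs for which $P\not\succeq0$ but every proper principal submatrix of $P$ is positive definite. They form an open set. It is nonempty, since it contains the path Laplacian minus $\varepsilon I$ for small $\varepsilon>0$.

For these costs, the point $a_i=e_i$, $h_i=0$ is critical and has value zero. A tangent vector satisfies $(\dot h_i)_i=0$. So every column of the matrix with rows $\dot h_i$ has a zero entry, and the Hessian is positive semidefinite.

However, choose a small vector $v$ with $v^\top Pv<0$. The feasible point $h_i=v_ie_1$, $a_i=(1-v_i^2)^{1/2}e_2$ has negative cost. So none of these costs is benign. ∎
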